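# The torus is the product of two circles: a short proof in Book HoTT

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, complete proof that the higher inductive torus is equivalent to $S^1\times S^1$ in the type theory of the HoTT Book. Earlier proofs check that two explicit maps are mutually inverse, which requires pasting three-dimensional diagrams. We construct one map and find its left and right inverses separately. The right inverse comes from a path induction whose base case is reflexivity. The left inverse comes from the fact that a "triangular" self-map of $S^1\times S^1$ is an equivalence. The proof uses function extensionality. It uses neither univalence nor any computation rule for the 2-cell of the torus.

## 1. Introduction

The torus $T^2$ is the higher inductive type generated by a point $b$, loops $p,q:b=b$, and a 2-path $t:p\cdot q=q\cdot p$. We work in Book HoTT [8], where eliminators compute judgmentally on point constructors but only propositionally on path constructors.

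### Previous proofs

Sojakova [7] proved that $T^2\simeq S^1\times S^1$. She defines maps in both directions and verifies both round trips. The round trip on the product uses the theorem of Licata and Shulman [4] that $S^1$ is a 1-type, whose proof uses univalence. The round trip on the torus is the hard part. Three reductions lead to a diagram of 2-paths, which is cut into five rectangles and filled using the two-dimensional computation rules of both maps. She also reports an unpublished sketch by Lumsdaine, which I have not seen.

Licata and Brunerie [3] verify the round trips for the same maps in Agda, using a library of squares, dependent squares and cubes. They do not need the 1-type theorem. The three-dimensional calculation remains, as a composite of cubes; see the comparison in [7, §6]. These are the simplest complete proofs in Book HoTT that I know. A 2026 account still calls the Book proof "rather involved" [6].

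In cubical type theories and in Arend, the corresponding statement has a proof by a few lines of pattern matching, going back to Licata (see [7, §1] and [1, 5, 6]). That proof relies on a primitive square constructor and on judgmental computation for path constructors. It does not establish the Book theorem: conservativity of cubical type theory over Book HoTT is an open problem [2].

There is also a folklore argument by universal properties. By currying, a map $S^1\times S^1\to X$ amounts to a point of $X$ with two commuting loops, and so does a map $T^2\to X$. To complete this argument, one must derive the universal property of $T^2$ from its rules, including the computation rule for $t$. One must also prove that the identifications are equivalences natural in $X$. We keep only one piece of this idea, the existence statement in Lemma 2.

### What is new

We prove the same theorem from fewer rules, and verify neither round trip. The proof has three steps.

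1. Construct $F:S^1\times S^1\to T^2$ taking the four cells of the product to $(b,p,q,t)$. This is a single equation between quadruples, and we never unpack it.
2. Observe that a section of a family over $F$ already supplies the data for torus induction. Applied to the fibres of $F$, this gives a right inverse.
3. Compose $F$ with the two coordinate maps $T^2\to S^1$. The composite is an equivalence because of its behaviour on the two axes alone. This gives a left inverse.

The map in step 1 is Sojakova's, and we construct it from scratch. To my knowledge, the use of steps 2 and 3 in place of the round trips is new.

| Ingredient | Sojakova [7] | Licata–Brunerie [3] | Here |
|---|---|---|---|
| $S^1$ is a 1-type | used | not used | not used |
| Computation rule for $t$ | used | used | not used |
| 2-cell case of torus induction | three reductions, five rectangles | composite of cubes | reflexivity after path induction, then one transport |

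The proof is a paper proof and has not been machine-checked.

## 2. Setting and statement

We use intensional Martin-Löf type theory with function extensionality. That is, $\mathsf{hap}:(f=g)\to(f\sim g)$ has a quasi-inverse $\mathsf{funext}$. We write $\equiv$ for judgmental equality, $1$ for any reflexivity path, and $\alpha_*$ for transport along $\alpha$. Concatenation, inversion, $\mathsf{ap}$, $\mathsf{apd}$ and the unit laws are defined by path induction, so they compute to $1$ on reflexivity paths. As in [7], an *equivalence* is a map with a left inverse and a right inverse.

Besides the groupoid laws and functoriality of $\mathsf{ap}$, we use the following elementary facts from [8, §§2.6, 3.11, 4.3, 4.4, 4.7]. None needs univalence.

- A path between pairs amounts to a pair of paths.
- Fibrewise equivalent families have equivalent total types.
- The type $\sum_x(x=a)$ is contractible.
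- If $C$ is contractible and $c_0:C$, then $\sum_{c:C}P(c)\simeq P(c_0)$.
- Contractibility is a proposition, and a map with contractible fibres is an equivalence.

**The circle.** The type $S^1$ has constructors $\mathsf{base}$ and $\mathsf{loop}:\mathsf{base}=\mathsf{base}$, with the usual recursion and induction principles. They compute judgmentally on $\mathsf{base}$ and propositionally on $\mathsf{loop}$. A family of propositions over $S^1$ holds everywhere once it holds at $\mathsf{base}$, since the $\mathsf{loop}$ case of the induction is then automatic.

**The torus.** For a type $X$, put
$$\mathsf{Tor}(X):\equiv\sum_{b:X}\ \sum_{p,q:b=b}(p\cdot q=q\cdot p).$$

Let $E$ be a family over $X$. Given composable paths $u,v$ in $X$ and dependent paths $u':u_*a_0=a_1$ and $v':v_*a_1=a_2$ over them, their composite is
$$u'\odot v':\equiv\tau\cdot\mathsf{ap}_{v_*}(u')\cdot v'\ :\ (u\cdot v)_*a_0=a_2.$$
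Here $\tau:(u\cdot v)_*a_0=v_*(u_*a_0)$ is defined by path induction on $u$ and $v$.

Suppose that $\theta:u\cdot v=w\cdot z$. Let $u',v',w',z'$ be dependent paths over $u,v,w,z$ such that $u'\odot v'$ and $w'\odot z'$ both run from $a_0$ to $a_2$. Define
$$\mathsf{Sq}(\theta;u',v',w',z'):\equiv\Big(\big(\mathsf{ap}_{r\mapsto r_*a_0}(\theta)\big)^{-1}\cdot(u'\odot v')=w'\odot z'\Big).$$
The *induction data* for $E$ form a family $D_E$ over $\mathsf{Tor}(X)$:
$$D_E(b,p,q,t):\equiv\sum_{b':E(b)}\ \sum_{p':p_*b'=b'}\ \sum_{q':q_*b'=b'}\mathsf{Sq}(t;p',q',q',p').$$

We assume only the following about the type $T^2$ and its constructors $(b,p,q,t):\mathsf{Tor}(T^2)$.

- **(R)** For every type $X$ and every $(b',p',q',t'):\mathsf{Tor}(X)$, there is $g:T^2\to X$ with $g(b)\equiv b'$, $\mathsf{ap}_g(p)=p'$ and $\mathsf{ap}_g(q)=q'$.
- **(I)** For every family $E$ over $T^2$, an element of $D_E(b,p,q,t)$ yields an element of $\prod_{z:T^2}E(z)$.

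These are the recursion and induction principles of [7, §3] with some computation rules deleted. We have dropped the rule for $t$ from (R), and all computation rules from (I).

> **Theorem.** Under these assumptions, $S^1\times S^1\simeq T^2$.

## 3. Proof

### Homotopies on the circle

Let $f,g:A\to X$ and $\alpha:y=y'$, and let $u:f(y)=g(y)$ and $v:f(y')=g(y')$. With transport taken in the family $y\mapsto(f(y)=g(y))$, there is an equivalence
$$e_\alpha:(\alpha_*u=v)\ \simeq\ \big(\mathsf{ap}_f(\alpha)\cdot v=u\cdot\mathsf{ap}_g(\alpha)\big).$$
We define it by path induction. For $\alpha\equiv1$, it sends $r:u=v$ to the composite $1\cdot v=v=u=u\cdot1$ of $r^{-1}$ with the unit laws. This is an equivalence because inversion and concatenation with a fixed path are equivalences.

For $H:f\sim g$, define its naturality square by
$$\mathsf{nat}_H(\alpha):\equiv e_\alpha(\mathsf{apd}_H(\alpha)).$$
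If $\alpha\equiv 1$ and $H(y)\equiv1$, then $\mathsf{nat}_H(\alpha)\equiv1$.

**Lemma 1.** *Let $f,g:S^1\to X$, $u:f(\mathsf{base})=g(\mathsf{base})$ and $\theta:\mathsf{ap}_f(\mathsf{loop})\cdot u=u\cdot\mathsf{ap}_g(\mathsf{loop})$. Then there is $H:f\sim g$ with $H(\mathsf{base})\equiv u$ and $\mathsf{nat}_H(\mathsf{loop})=\theta$.*

*In particular, $f\sim g$ whenever $f(\mathsf{base})\equiv g(\mathsf{base})$ and $\mathsf{ap}_f(\mathsf{loop})=\mathsf{ap}_g(\mathsf{loop})$.*

*Proof.* Apply circle induction to $u$ and $e_{\mathsf{loop}}^{-1}(\theta)$. The computation rule gives $\mathsf{nat}_H(\mathsf{loop})=e_{\mathsf{loop}}(e_{\mathsf{loop}}^{-1}(\theta))=\theta$. For the last claim, take $u:\equiv1$ and use the unit laws. ∎

### Step 1: the map

Let $F:S^1\to S^1\to X$, and write $F(x,y)$ for $F(x)(y)$. For paths $\alpha:x=x'$ and $\beta:y=y'$ in $S^1$, put
$$F[x,\beta]:\equiv\mathsf{ap}_{F(x)}(\beta),\qquad F[\alpha,y]:\equiv\mathsf{ap}_{F(-,y)}(\alpha).$$
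Then $F[\alpha,-]$ is a homotopy $F(x)\sim F(x')$. Its naturality square is
$$F[\alpha,\beta]:\equiv\mathsf{nat}_{F[\alpha,-]}(\beta)\ :\ F[x,\beta]\cdot F[\alpha,y']=F[\alpha,y]\cdot F[x',\beta].$$
So $F$ determines an element of $\mathsf{Tor}(X)$,
$$\mathsf{cells}(F):\equiv\big(F(\mathsf{base},\mathsf{base}),\ F[\mathsf{base},\mathsf{loop}],\ F[\mathsf{loop},\mathsf{base}],\ F[\mathsf{loop},\mathsf{loop}]\big).$$

**Lemma 2.** *For every $(b,p,q,t):\mathsf{Tor}(X)$ there is $F:S^1\to S^1\to X$ such that*
$$\mathsf{cells}(F)=(b,p,q,t),\tag{1}$$
$$F(\mathsf{base},\mathsf{base})\equiv b,\qquad F[\mathsf{base},\mathsf{loop}]=p,\qquad F[\mathsf{loop},\mathsf{base}]=q.\tag{2}$$

*Proof.* Circle recursion gives $f:S^1\to X$ with $f(\mathsf{base})\equiv b$, together with a path from $p_0:\equiv\mathsf{ap}_f(\mathsf{loop})$ to $p$. Transporting $t$ backwards along this path gives $t_0:p_0\cdot q=q\cdot p_0$ with $(b,p_0,q,t_0)=(b,p,q,t)$.

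Lemma 1 gives $H:f\sim f$ with $H(\mathsf{base})\equiv q$ and $\mathsf{nat}_H(\mathsf{loop})=t_0$.

Circle recursion into $S^1\to X$ gives $F$ with $F(\mathsf{base})\equiv f$ and $\mathsf{ap}_F(\mathsf{loop})=\mathsf{funext}(H)$. By path induction, $F[\alpha,-]=\mathsf{hap}(\mathsf{ap}_F(\alpha))$ for every $\alpha$. Hence $F[\mathsf{loop},-]=H$. Evaluating at $\mathsf{base}$ gives the last equation of (2), and the other two hold by the choice of $f$.

For (1), define $\varphi:(f\sim f)\to\mathsf{Tor}(X)$ by
$$\varphi(J):\equiv\big(b,\ p_0,\ J(\mathsf{base}),\ \mathsf{nat}_J(\mathsf{loop})\big).$$
Then
$$\mathsf{cells}(F)\equiv\varphi(F[\mathsf{loop},-])=\varphi(H)=(b,p_0,q,t_0)=(b,p,q,t).\qquad∎$$

### Step 2: sections give induction data

**Lemma 3.** *Let $F:S^1\to S^1\to X$, let $E$ be a family over $X$, and let $s:\prod_{x,y:S^1}E(F(x,y))$. Then $D_E(\mathsf{cells}(F))$ has an element.*

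*Proof.* For $\alpha:x=x'$ and $\beta:y=y'$, define
$$s[x,\beta]:F[x,\beta]_*\,s(x,y)=s(x,y'),\qquad s[\alpha,y]:F[\alpha,y]_*\,s(x,y)=s(x',y)$$
by path induction, with value $1$ on reflexivity. We claim that for all $\alpha$ and $\beta$ there is an element of
$$\mathsf{Sq}\big(F[\alpha,\beta];\ s[x,\beta],\ s[\alpha,y'],\ s[\alpha,y],\ s[x',\beta]\big).\tag{3}$$

The endpoints $x,x',y,y'$ are independent variables, so by path induction we may assume $\alpha\equiv1$ and $\beta\equiv1$. Then the square $F[\alpha,\beta]$, its four sides, and the four dependent paths all compute to $1$. So (3) computes to $1=1$, which holds by reflexivity.

Now take $b':\equiv s(\mathsf{base},\mathsf{base})$, $p':\equiv s[\mathsf{base},\mathsf{loop}]$ and $q':\equiv s[\mathsf{loop},\mathsf{base}]$. The fourth component is (3) at $\alpha\equiv\beta\equiv\mathsf{loop}$. ∎

### Step 3: triangular maps are equivalences

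The next lemma is an analogue of the invertibility of a unitriangular matrix. It is a variant of the standard argument that translations in a connected H-space are equivalences [8, §8.5]. No compatibility between its three hypotheses is required.

**Lemma 4.** *Let $k,l:S^1\to S^1\to S^1$ satisfy, for all $x,y:S^1$,*
$$\text{(a) }\ k(x,\mathsf{base})=x,\qquad\text{(b) }\ k(\mathsf{base},y)=\mathsf{base},\qquad\text{(c) }\ l(\mathsf{base},y)=y.$$
*Then $K(x,y):\equiv(k(x,y),l(x,y))$ is an equivalence $S^1\times S^1\to S^1\times S^1$.*

*Proof.* Put $C(y):\equiv\sum_{x:S^1}(k(x,y)=\mathsf{base})$. By (a), $C(\mathsf{base})\simeq\sum_x(x=\mathsf{base})$, so $C(\mathsf{base})$ is contractible. Contractibility is a proposition, so every $C(y)$ is contractible by circle induction. By (b), $C(y)$ has an element whose first component is $\mathsf{base}$.

The fibre of $K$ over $(\mathsf{base},\mathsf{base})$ is therefore equivalent to
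$$\sum_{y}\ \sum_{c:C(y)}\big(l(\pi_1c,y)=\mathsf{base}\big)\ \simeq\ \sum_y\big(l(\mathsf{base},y)=\mathsf{base}\big)\ \simeq\ \sum_y(y=\mathsf{base}).$$
The first equivalence contracts $C(y)$ onto the element just found, and the second uses (c). So this fibre is contractible. By circle induction in each coordinate, every fibre of $K$ is contractible. ∎

### Proof of the theorem

Apply Lemma 2 to the constructors $(b,p,q,t)$ of $T^2$ to obtain $F$. Let $\bar F:S^1\times S^1\to T^2$ be its uncurried form.

*$\bar F$ has a right inverse.* Put
$$E(z):\equiv\sum_{w:S^1\times S^1}(\bar F(w)=z),\qquad s(x,y):\equiv((x,y),1).$$
Lemma 3 gives an element of $D_E(\mathsf{cells}(F))$. Transport it along (1) to $D_E(b,p,q,t)$. Then (I) gives an element of $\prod_z\sum_w(\bar F(w)=z)$, which is a right inverse of $\bar F$.

*$\bar F$ has a left inverse.* The loops $1$ and $\mathsf{loop}$ commute by the unit laws. So (R) gives $g,h:T^2\to S^1$ with $g(b)\equiv h(b)\equiv\mathsf{base}$ and
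$$\mathsf{ap}_g(p)=1,\qquad\mathsf{ap}_g(q)=\mathsf{loop},\qquad\mathsf{ap}_h(p)=\mathsf{loop},\qquad\mathsf{ap}_h(q)=1.$$
Put $k(x,y):\equiv g(F(x,y))$ and $l(x,y):\equiv h(F(x,y))$. By (2), the three maps $k(-,\mathsf{base})$, $k(\mathsf{base},-)$ and $l(\mathsf{base},-)$ fix $\mathsf{base}$ judgmentally. By (2) and functoriality of $\mathsf{ap}$, they send $\mathsf{loop}$ respectively to
$$\mathsf{ap}_g(q)=\mathsf{loop},\qquad\mathsf{ap}_g(p)=1,\qquad\mathsf{ap}_h(p)=\mathsf{loop}.$$
By Lemma 1 they are homotopic, respectively, to the identity, the constant map at $\mathsf{base}$, and the identity. These are hypotheses (a), (b) and (c) of Lemma 4. Hence $K:\equiv\langle g,h\rangle\circ\bar F$ is an equivalence, and $K^{-1}\circ\langle g,h\rangle$ is a left inverse of $\bar F$.

Thus $\bar F$ is an equivalence. ∎

By (1), this equivalence takes the four cells of $S^1\times S^1$ to the four constructors of $T^2$, including $t$.

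## 4. Complement: the explicit inverse

This section is not needed for the theorem. Sojakova's proof also names the inverse of $\bar F$. We recover it using the fact, which she also uses, that $S^1$ is a 1-type under univalence [4].

Let $N(x,y):\equiv(x,y)$. Her map $G:T^2\to S^1\times S^1$ satisfies
$$G(b)\equiv(\mathsf{base},\mathsf{base}),\qquad\mathsf{ap}_G(p)=N[\mathsf{base},\mathsf{loop}],\qquad\mathsf{ap}_G(q)=N[\mathsf{loop},\mathsf{base}].$$

**Proposition 5.** *If $S^1$ is a 1-type, then every $G$ satisfying these three equations is a two-sided inverse of $\bar F$.*

*Proof.* Put $M(x,y):\equiv G(F(x,y))$. By (2), $M[\mathsf{base},\mathsf{loop}]=N[\mathsf{base},\mathsf{loop}]$ and $M[\mathsf{loop},\mathsf{base}]=N[\mathsf{loop},\mathsf{base}]$. The first equation and Lemma 1 give $\varepsilon:M(\mathsf{base})\sim N(\mathsf{base})$ with $\varepsilon(\mathsf{base})\equiv1$. The type
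$$M[\mathsf{loop},y]\cdot\varepsilon(y)=\varepsilon(y)\cdot N[\mathsf{loop},y]$$
is a proposition, because $S^1\times S^1$ is a 1-type. It holds at $y\equiv\mathsf{base}$ by the second equation, and hence for all $y$. Lemma 1 now gives $M(-,y)\sim N(-,y)$ for every $y$. So $G$ is a left inverse of the equivalence $\bar F$, and therefore a two-sided inverse. ∎
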